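\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Quantitative Local Limit Theorem\\ for Triangles in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Berkowitz's quantitative local limit theorem for the number of triangles in $G(n,p)$, where $p\in(0,1)$ is fixed. A single conditioning argument bounds the characteristic function at all frequencies. It uses no decoupling, hypercontractivity, Stein's method or concentration inequality. The resulting distances from the discrete normal are $O(n^{-3}\log^4n)$ in $\ell^\infty$ and $O(n^{-1}\log^{9/2}n)$ in $\ell^1$.
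\end{abstract}

\section{Introduction}
Fix $p\in(0,1)$ and let $\T$ count the triangles of the random graph $G(n,p)$. Write $\mu=p^3\binom n3$ for its mean and $\sigma=\Theta(n^2)$ for its standard deviation, and put
$$\nu(k):=\frac{1}{\sqrt{2\pi}\,\sigma}\exp\left(-\frac{(k-\mu)^2}{2\sigma^2}\right).$$
Berkowitz \cite{Ber16} proved that for every $\epsilon>0$, uniformly in the integer $k$,
\begin{equation}\label{berk}
\Pr[\T=k]=\nu(k)+O(n^{-5/2+\epsilon}),
\end{equation}
and deduced that $\sum_k|\Pr[\T=k]-\nu(k)|=O(n^{-1/2+\epsilon})$. We prove both statements, with smaller error terms. The only results we quote are Fourier inversion and the de Moivre--Laplace theorem.

\subsection{History}
Ruci\'nski \cite{Ruc88} determined when a subgraph count is asymptotically normal, and Barbour, Karo\'nski and Ruci\'nski \cite{BKR89} obtained rates by Stein's method. Local limit theorems for triangles were proved by R\"ollin and Ross \cite{RR15} for $n^{-1}\ll p=O(n^{-1/2})$, and by Gilmer and Kopparty \cite{GK16} for fixed $p$, with error $o(n^{-2})$.

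The proof of \eqref{berk} in \cite{Ber16} studies the characteristic function on three ranges. On the first it approximates $\T$ by a linear function of the edges, and on the second it adds conditioning and hypercontractivity. On the third it quotes a bound from \cite{GK16}, proved by decoupling, that is, by applying Cauchy--Schwarz with an independent copy of some of the edges.

Decoupling is also central to the later proofs for cliques \cite{Ber18} and for connected graphs \cite{SS22}. Ara\'ujo and Mattos \cite{AM26} treat triangles for $4n^{-1/2}<p<1/2$. They use the Stein bound of \cite{BKR89} on one range, and two rounds of decoupling together with concentration estimates on two more. Recently Cohen Antonir, Hoshen and Zhukovskii \cite{CHZ26} treated cliques for all $p\le1/2$ above the appearance threshold, again by Stein's method and decoupling. For triangles and fixed $p\le 1/2$ their error is $O(n^{-3+\epsilon})$, and they remark that $n^\epsilon$ can likely be replaced by a power of $\log n$. These later papers all cover cases that we do not; our aim is a simple proof of the basic case.

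\subsection{Our Results}
\begin{thm}\label{sup}
Fix $p\in(0,1)$. Uniformly in $k\in\mathbb Z$,
$$\Pr[\T=k]=\nu(k)+O(n^{-3}\log^4n).$$
\end{thm}

\begin{thm}\label{l1}
Fix $p\in(0,1)$. Then
$$\sum_{k\in\mathbb Z}\big|\Pr[\T=k]-\nu(k)\big|=O(n^{-1}\log^{9/2}n).$$
\end{thm}

The idea is to factor the characteristic function before approximating it. Take many disjoint blocks of $s$ vertices, and reveal every edge that does not lie inside a block. No triangle has edges inside two different blocks, so the conditional characteristic function is a product over the blocks. It is therefore enough to bound each factor, on average, by a constant less than $1$. For such a weak bound we may replace the triangle count of the block by its linear part, and the coefficients of that linear part need only behave well with constant probability. The frequency affects only the choice of $s$.

Several ingredients come from earlier work. Gilmer and Kopparty \cite{GK16} reveal all edges outside a matching (our case $s=2$), or outside a subgraph chosen according to the frequency. The linear approximation is the usual projection for $U$-statistics \cite{JN91}, used as in \cite{Ber16}, and the Taylor expansion in Section \ref{smallsec} is a simple case of one in \cite{Ber18}. Vertex-disjoint pairs have independent codegrees into a separate vertex set, a fact exploited in \cite{AM26}. Conditioning to make separated regions independent is classical in local limit theorems for Gibbs fields \cite{DT77}.

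The closest argument is in Section 6 of \cite{Ber16}, where the unrevealed edges also form disjoint cliques. There the nonlinear terms of all the cliques are discarded at once. This leaves an additive error that must be polynomially small, which limits the range of frequencies. We discard them inside each factor, where a small constant error is harmless.

\subsection{Organization of this Paper}
Section \ref{prelim} fixes notation. Section \ref{main} derives both theorems from two bounds on the characteristic function. Section \ref{props} gives the linear approximation, and Section \ref{chf} uses it to prove the two bounds.

\section{Preliminaries and Notation}\label{prelim}
The positive constants $c,C$ may change from line to line. They and all implied constants depend only on $p$, and we assume that $n$ is large in terms of $p$. For a pair $e$ of vertices, $x_e$ is the indicator that $e$ is an edge. We write $\triangle$ for a triple of vertices, and $e\subset V$ or $\triangle\subset V$ to range over the pairs or triples in $V$. Set
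$$Z:=\frac{\T-\mu}{\sigma},\qquad \varphi_Z(t):=\E e^{itZ}.$$

We need two facts about coin tosses. Let $\|u\|$ be the distance from $u$ to $2\pi\mathbb Z$, and let $g(u):=|\E e^{iux_e}|$. Since $g(u)^2=1-4p(1-p)\sin^2(u/2)$ and $|\sin(u/2)|\ge\|u\|/\pi$, we have
\begin{equation}\label{bern}
g(u)\le e^{-c\|u\|^2}.
\end{equation}
Next, let $B$ be binomial with parameters $\lfloor n/2\rfloor$ and $p^2$. The local de Moivre--Laplace theorem \cite[Chapter VII]{Fel68} gives
\begin{equation}\label{dml}
\Pr[B=b]\ge \frac{c}{\sqrt n}\qquad\text{for all integers $b$ with }|b-\E B|\le2\sqrt n.
\end{equation}

\section{Main Results}\label{main}
The following two lemmas are proved in Section \ref{chf}.

\begin{lem}\label{small}
For all real $t$, we have $|\varphi_Z(t)-e^{-t^2/2}|\le C(t^2+|t|^3)/n$.
\end{lem}

\begin{lem}\label{decay}
For $|t|\le\pi\sigma$, we have $|\varphi_Z(t)|\le C\exp\big(-c\min(|t|,\sqrt n)\big)$.
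\end{lem}

\subsection{The Local Limit Theorem}
\begin{proof}[Proof of Theorem \ref{sup}]
With $z=(k-\mu)/\sigma$, Fourier inversion on $\mathbb Z$ and on $\mathbb R$ gives
$$\Pr[\T=k]=\frac1{2\pi\sigma}\int_{-\pi\sigma}^{\pi\sigma}e^{-itz}\varphi_Z(t)\,dt,\qquad
\nu(k)=\frac1{2\pi\sigma}\int_{-\infty}^{\infty}e^{-itz}e^{-t^2/2}\,dt.$$
Let $A=K\log n$ for a large constant $K$. Compare the integrands by Lemma \ref{small} for $|t|\le A$. For $|t|>A$, bound them separately, using Lemma \ref{decay} for the first. This yields
$$\sigma\big|\Pr[\T=k]-\nu(k)\big|=O\left(\frac{A^4}{n}+e^{-cA}+\sigma e^{-c\sqrt n}\right)=O\left(\frac{\log^4n}{n}\right),$$
and $\sigma=\Theta(n^2)$ by \eqref{var} below.
\end{proof}

\subsection{Statistical Distance from the Normal}
\begin{proof}[Proof of Theorem \ref{l1}]
We argue as in Scheff\'e's lemma. Comparison with an integral gives $\sum_k\nu(k)=1+O(1/\sigma)$. As $|u|=2\max(u,0)-u$, it follows that
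$$\sum_k\big|\nu(k)-\Pr[\T=k]\big|=2\sum_k\max\big(\nu(k)-\Pr[\T=k],\,0\big)+O(1/\sigma).$$
On the right, the terms with $|k-\mu|\le2\sigma\sqrt{\log n}$ contribute $O(n^{-1}\log^{9/2}n)$ by Theorem \ref{sup}. Every other term is at most $\nu(k)$, and this Gaussian tail sums to $O(n^{-2})$.
\end{proof}

\section{Properties of the Triangle Count}\label{props}
For a triple $\triangle$, define
$$R_\triangle:=\prod_{e\subset\triangle}x_e-p^3-p^2\sum_{e\subset\triangle}(x_e-p).$$
Let $V$ be a set of $s\ge2$ vertices, let $\T_V$ count the triangles inside $V$, and let $R_V:=\sum_{\triangle\subset V}R_\triangle$. Each pair in $V$ lies in $s-2$ triples of $V$, so
\begin{equation}\label{lin}
\T_V=p^3\binom s3+(s-2)p^2\sum_{e\subset V}(x_e-p)+R_V.
\end{equation}
From the definition, $\E[R_\triangle\mid x_e]=0$ for every pair $e$. Thus $R_\triangle$ is orthogonal to all affine functions of the edge indicators, and Pythagoras gives $\E R_\triangle^2\le\E\prod_{e\subset\triangle}x_e^2\le1$. Two distinct triples share at most one pair. Given the indicator of that pair, if there is one, their remainders are independent with mean zero. So the $R_\triangle$ are mutually orthogonal, and
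\begin{equation}\label{rem}
\E R_V^2\le\binom s3.
\end{equation}
Taking $V$ to be the whole vertex set $[n]$, we get
\begin{equation}\label{var}
\sigma^2=\binom n2(n-2)^2p^5(1-p)+O(n^3)=\Theta(n^4).
\end{equation}

\section{Estimating the Characteristic Function}\label{chf}
\subsection{Bounds for small $t$}\label{smallsec}
\begin{proof}[Proof of Lemma \ref{small}]
By \eqref{lin} we have $Z=X+Y$, where
$$X:=\sum_e\xi_e,\qquad \xi_e:=\frac{(n-2)p^2(x_e-p)}{\sigma},\qquad Y:=\frac{R_{[n]}}{\sigma}.$$
Here $|\xi_e|=O(1/n)$ and $\E Y^2=O(1/n)$. Let $N=\binom n2$. By orthogonality, $\E\xi_e^2=(1-\E Y^2)/N=1/N+O(n^{-3})$. Taylor's theorem then shows that both $\E e^{it\xi_e}$ and $e^{-t^2/(2N)}$ equal $1-t^2/(2N)+O((t^2+|t|^3)/n^3)$. Since $|v^N-w^N|\le N|v-w|$ on the unit disc,
$$\big|\E e^{itX}-e^{-t^2/2}\big|=O\big((t^2+|t|^3)/n\big).$$

It remains to account for $Y$. Expanding $e^{itY}$ gives
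$$\varphi_Z(t)=\E e^{itX}+it\,\E[Ye^{itX}]+O(t^2/n).$$
Put $X_\triangle:=\sum_{e\subset\triangle}\xi_e$. Then $X-X_\triangle$ is independent of the three pairs in $\triangle$, and $R_\triangle$ is orthogonal to $1$ and $X_\triangle$. Hence
$$\big|\E[R_\triangle e^{itX}]\big|\le\big|\E[R_\triangle(e^{itX_\triangle}-1-itX_\triangle)]\big|=O(t^2/n^2).$$
Summing over the triples and dividing by $\sigma$ gives $\E[Ye^{itX}]=O(t^2/n)$, as required.
\end{proof}

To obtain only \eqref{berk}, the second paragraph can be replaced by the bound $|\varphi_Z(t)-\E e^{itX}|\le|t|\,\E|Y|=O(|t|/\sqrt n)$.

\subsection{Bounds for all larger $t$}
We use two claims. The first is the factorization over blocks.

\begin{claim}\label{blocks}
For every $\theta>0$ and every integer $s$ with $2\le s\le n/2$,
$$\big|\E e^{i\theta\T}\big|\le\left(\sup_{0\le a\le n}\E\Big[g\big(\theta(a+B)\big)^{\binom s2}\Big]+\theta\binom s3^{1/2}\right)^{\lfloor n/(2s)\rfloor}.$$
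\end{claim}

The second chooses the block size. We want $\theta(a+B)$ to avoid $2\pi\mathbb Z$. For small $\theta$ this is ensured by the mean of $B$, which has order $n$, and for larger $\theta$ by its spread, which has order $\sqrt n$.

\begin{claim}\label{spread}
Let $0<\theta\le\pi$, and define
$$h:=\begin{cases}n&\text{if }\theta\le1/n,\\ \lfloor\sqrt n\rfloor&\text{if }\theta>1/n,\end{cases}
\qquad\qquad s:=2+\left\lfloor\frac1{\theta h}\right\rfloor.$$
Then $\Pr\big[\,\|\theta(a+B)\|\ge p^2/(3s)\,\big]\ge c$ for every real $a\in[0,n]$.
\end{claim}

\begin{proof}[Proof of Lemma \ref{decay}]
We may assume $t>0$. Put $\theta=t/\sigma$, so that $|\varphi_Z(t)|=|\E e^{i\theta\T}|$, and take $h,s$ from Claim \ref{spread}. If $\theta\le1/n$, then $s\le3/(\theta n)$ and so $n/s\ge ct$. If $\theta>1/n$, then $s\le2+n/h\le2h$ and so $n/s\ge\sqrt n/2$. It therefore suffices to prove that $|\E e^{i\theta\T}|\le Ce^{-cn/s}$. This is trivial for $s>n/2$, so assume $s\le n/2$. Now $s\le2h$ in both cases.

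Consider the two terms in Claim \ref{blocks}. Since $\binom s2\ge s^2/4$, inequality \eqref{bern} gives $g(\theta(a+B))^{\binom s2}\le e^{-c}$ on the event of Claim \ref{spread}. So the first term is at most $1-2\delta$ for some $\delta=\delta(p)>0$. The second term vanishes if $s=2$. If $s\ge3$, then $\theta h\le1$, so $\theta s\le3/h$ and
$$\theta\binom s3^{1/2}\le\theta s^{3/2}\le\frac{3\sqrt{2h}}{h}\le\delta$$
for large $n$. Thus $|\E e^{i\theta\T}|\le(1-\delta)^{\lfloor n/(2s)\rfloor}\le Ce^{-cn/s}$.
\end{proof}

\subsubsection{Proofs of Claims \ref{blocks} and \ref{spread}}
\begin{proof}[Proof of Claim \ref{blocks}]
Let $r=\lfloor n/(2s)\rfloor$ and $m=\binom s2$. Fix disjoint vertex sets $W,V_1,\dots,V_r$ with $|W|=\lfloor n/2\rfloor$ and $|V_j|=s$. Call a pair \emph{inner} if it lies within some $V_j$, and reveal all the other pairs.

A triple with two inner pairs lies within one $V_j$. Hence, up to a term that has been revealed, $\T$ equals
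$$\sum_{j=1}^r\Big(\T_{V_j}+\sum_{e\subset V_j}d_ex_e\Big),$$
where $d_e$ is the number of common neighbours of the ends of $e$ outside $V_j$. The $d_e$ have been revealed, so the $r$ summands are conditionally independent. By \eqref{lin}, the $j$th summand is a constant plus $\sum_{e\subset V_j}D_ex_e+R_{V_j}$, where $D_e:=d_e+(s-2)p^2$. Dropping $R_{V_j}$ changes its conditional characteristic function at $\theta$ by at most $\theta\,\E|R_{V_j}|$. So by \eqref{rem},
$$\big|\E e^{i\theta\T}\big|\le\E\prod_{j=1}^rF_j,\qquad\text{where}\quad F_j:=\prod_{e\subset V_j}g(\theta D_e)+\theta\binom s3^{1/2}.$$

To bound this expectation, condition on the pairs that do not meet $W$. Each $F_j$ then depends only on the pairs between $V_j$ and $W$, so the $F_j$ are conditionally independent. Moreover $D_e=a_e+B_e$, where $a_e\in[0,n]$ is now fixed, and $B_e$, the number of common neighbours in $W$, is distributed as $B$. The AM--GM inequality gives
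$$\prod_{e\subset V_j}g(\theta D_e)\le\frac1m\sum_{e\subset V_j}g\big(\theta(a_e+B_e)\big)^m.$$
So each $F_j$ has conditional mean at most $\sup_{0\le a\le n}\E[g(\theta(a+B))^m]+\theta\binom s3^{1/2}$. Multiplying these $r$ bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Claim \ref{spread}]
Note that $\theta h\ge1/s$. If $\theta\le1/n$, then $0\le\theta(a+B)\le3/2<\pi$, so
$$\|\theta(a+B)\|\ge\theta B\ge\frac{B}{ns}.$$
By \eqref{dml}, with probability at least $c$ we have $B\ge\E B\ge p^2n/3$, which settles this case.

If $\theta>1/n$, let $\ell:=\min(h,\lfloor\pi/\theta\rfloor)$. Then $\theta\ell\le\pi$, so
$$\|\theta\ell\|=\theta\ell\ge\min(\theta h,\pi/2)\ge1/s.$$
Call an integer $b$ \emph{good} if $\|\theta(a+b)\|\ge1/(2s)$. By the triangle inequality, at least one of $b$ and $b+\ell$ is good. Applying this to the $h$ integers in $[\E B,\E B+h)$ gives at least $h/2$ good integers in $[\E B,\E B+2h]$. By \eqref{dml}, $B$ is good with probability at least $c$. Since $1/(2s)\ge p^2/(3s)$, the claim follows.
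\end{proof}

\end{document}
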